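\documentclass[11pt]{amsart}
\usepackage{tikz}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem*{ThmI}{Theorem 1}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}{Notation}
\newtheorem{Ex}{Example}

\begin{document}
\title{The Krebes Obstruction from Alexander's Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krebes proved that if a $4$-tangle $T$ embeds in a link $L$, then every
common divisor of the determinants of the two closures of $T$ divides
the determinant of $L$. We deduce this from Alexander's original
definition of the determinant by a single Laplace expansion. When the
matrix of $L$ is expanded along the rows belonging to $T$, the only
minors that contribute are the determinants of the two closures.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a link $L$ crosses the boundary of a cube in four points.
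The part $T$ of $L$ inside the cube is a \emph{$4$-tangle}, and we say
that $T$ \emph{embeds} in $L$. Every such tangle embeds in its numerator
and denominator closures $n(T)$ and $d(T)$, shown in
Figure~\ref{fig:closures}. We give a simpler proof of the main theorem
of Krebes \cite{Kr}:

\begin{ThmI}
If the tangle $T$ embeds in the link $L$, then
$\gcd(\det n(T),\det d(T))$ divides $\det L$.
\end{ThmI}

The tangle may have closed components, and any of the three determinants
may be zero. For example, the closures of the square tangle have
determinants $0$ and $9$ (Section~\ref{sec:calc}). A knot containing it
therefore has determinant divisible by $9$, and cannot be the unknot.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\foreach \x in {0,6}{
 \begin{scope}[xshift=\x cm]
  \draw[dashed] (-1.5,-1.2) rectangle (1.5,1.2);
  \draw[thick] (-1.5,.4)--(1.5,.4) (-1.5,-.4)--(1.5,-.4);
  \draw[fill=white] (0,0) circle (.6);
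  \node at (0,0) {$T$};
  \node at (0,.9) {$N$};   \node at (0,-.9) {$S$};
  \node at (1.05,0) {$E$}; \node at (-1.05,0) {$W$};
  \fill (1.5,.4) circle (2.5pt);
 \end{scope}}
\draw[thick] (-1.5,.4) arc (270:90:.6) -- (1.5,1.6) arc (90:-90:.6);
\draw[thick] (-1.5,-.4) arc (90:270:.6) -- (1.5,-1.6) arc (-90:90:.6);
\draw[thick] (4.5,.4) arc (90:270:.4);
\draw[thick] (7.5,.4) arc (90:-90:.4);
\end{tikzpicture}
\caption{The closures $n(T)$ and $d(T)$, each with a marked point}
\label{fig:closures}
\end{figure}

The proof uses Alexander's matrix, which has a row for each crossing of
a diagram and a column for each region except two adjacent ones. The
tangle is in contact with the rest of the diagram through four regions
$N$, $E$, $S$, $W$, and we omit $N$ and $E$. The $k$ crossings of $T$
then involve only $k-1$ inner regions, $S$, and $W$. The inner regions
together with $S$ give the matrix of $n(T)$, and together with $W$ they
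give the matrix of $d(T)$ (Section~\ref{sec:closures}). No other minor
contributes to the expansion of $\det L$ along these $k$ rows
(Section~\ref{sec:main}).

The only result quoted from knot theory is that the determinant is well
defined. Earlier proofs, and the sources of the ideas used here, are
discussed in Section~\ref{sec:others}.

\section{Tangles and Diagrams}

Let $J=Q\times[0,1]$ be the unit cube over the unit square $Q$. A
\emph{tangle} is a tame, properly embedded compact $1$-manifold
$T\subset J$ with four endpoints, two interior to the left face and two
interior to the right face. It \emph{embeds} in $L$ if some
representative of $L$ meets $J$ exactly in $T$. A diagram is
\emph{connected} if its underlying plane graph is connected. We begin
with a routine choice of diagram.

\begin{Lem}\label{lem:diagram}
If $T$ embeds in $L$, then $L$ has a connected diagram whose part in $Q$
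is a connected diagram of $T$.
\end{Lem}

\begin{proof}
Sweep aside the strands of $L$ that pass directly above or below $J$.
(Choose a vertical line that meets the interior of $J$ and misses $L$.
Dilate each horizontal plane from this line by a factor
$\lambda(z)\ge1$ which equals $1$ on $[0,1]$ and is large at the heights
of those strands.) In general position, $L$ now projects to a diagram
that meets $Q$ in a diagram of $T$. Join separate pieces by Reidemeister
moves of type II, first inside $Q$ and then outside it.
\end{proof}

\section{Alexander's Determinant}

A connected link diagram with $c\ge1$ crossings has $c+2$ regions. At
each crossing, put $+1$ in the two corners on one side of the
overcrossing strand and $-1$ in the two corners on the other side. Form
the matrix with a row for each crossing and a column for each region,
whose entry is the sum of the numbers at that crossing which lie in that
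region.

\begin{Def}\label{def:det}
Mark a point of the diagram other than a crossing, and delete the
columns of the two regions on either side of the mark. The
\emph{determinant} $\det L$ is the absolute value of the determinant of
the remaining $c\times c$ matrix.
\end{Def}

This is Alexander's definition of $|\Delta_L(-1)|$: each row is, up to
sign, his crossing equation $xA-xB+C-D=0$ at $x=-1$. By his theorem the
result depends only on the link $L$. See \cite{Al}, or the accounts in
\cite{FKT} and \cite[\S2]{Ka}. Krebes writes $|\langle L\rangle|$ for
the same classical invariant, because he computes it from the Kauffman
bracket.

\section{The Two Closures}
\label{sec:closures}

Take a connected diagram of $T$ in $Q$, with $k\ge1$ crossings. Together
with $\partial Q$ it forms a connected plane graph with $k+4$ vertices
and $2k+6$ edges, so it cuts $Q$ into $k+3$ regions. Four of them, $N$,
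$E$, $S$ and $W$, meet $\partial Q$ as in Figure~\ref{fig:closures}.
These four are distinct because the diagram is connected. Call the other
$k-1$ regions \emph{inner}.

\begin{Not}
Apply the rule of the previous section to the crossings and regions of
this tangle diagram. Write $X$ for the $k\times(k-1)$ matrix of columns
of the inner regions, and $v_N,v_E,v_S,v_W$ for the other four columns.
\end{Not}

In any link diagram extending the tangle diagram, we put the mark at the
upper right endpoint of $T$. The deleted regions are then those that
contain $N$ and $E$.

\begin{Prop}\label{prop:closures}
$\det n(T)=|\det(X\ v_S)|$ and $\det d(T)=|\det(X\ v_W)|$.
\end{Prop}

\begin{proof}
In $n(T)$ the region $W$ merges with $E$ and is deleted with it, leaving
the matrix $(X\ v_S)$. In $d(T)$ the region $S$ merges with $N$ and is
deleted with it, leaving $(X\ v_W)$.
\end{proof}

\section{The Divisibility Condition}
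\label{sec:main}

\begin{Thm}[Krebes]\label{thm:main}
If the tangle $T$ embeds in the link $L$, then
\[
\det L=a\det n(T)+b\det d(T)
\]
for some integers $a$ and $b$. Equivalently,
$\gcd(\det n(T),\det d(T))$ divides $\det L$.
\end{Thm}

\begin{proof}
Use the diagram of Lemma~\ref{lem:diagram}, and list the $k$ crossings
and $k-1$ inner regions of $T$ first. An inner region touches no
crossing outside $Q$, so the square matrix of Definition~\ref{def:det}
has the form
\[
M=\begin{pmatrix}X&Y\\0&Z\end{pmatrix}.
\]
A region that is neither inner nor deleted can meet $Q$ only in $S$ or
$W$. Hence each column $y$ of $Y$ is an integer combination of $v_S$ and
$v_W$.

Take the Laplace expansion of $\det M$ along the first $k$ rows. If a
$k\times k$ minor of these rows omits a column of $X$, then its
complementary minor has a zero column. Each remaining minor is
$\det(X\ y)$ for a single column $y$ of $Y$. Thus $\det M$ is an integer
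combination of $\det(X\ v_S)$ and $\det(X\ v_W)$. By
Proposition~\ref{prop:closures} these are $\pm\det n(T)$ and
$\pm\det d(T)$.
\end{proof}

This is Version~2 of the theorem in \cite{Kr}. Version~1 is the same
assertion with the two determinants, suitably signed, written as a
formal fraction $p/q$.

\section{A Sample Calculation}
\label{sec:calc}

\begin{Ex}
Place two vertical twists of three crossings side by side. Opposite
handedness ($\varepsilon=-1$) gives the square tangle, and equal
handedness ($\varepsilon=1$) gives the granny tangle. The inner regions
are four bigons and the region between the twists. For one choice of
handedness of the left twist,
\[
(X\mid v_S\ v_W)=
\left(\begin{array}{rrrrr|rr}
-1& 0& 0& 0&-1& 0&1\\
 1&-1& 0& 0&-1& 0&1\\
 0& 1& 0& 0&-1&-1&1\\
 0& 0&-1& 0&\varepsilon& 0&0\\
 0& 0& 1&-1&\varepsilon& 0&0\\
 0& 0& 0& 1&\varepsilon&-1&0
\end{array}\right).
\]
Adding rows $1$ and $2$ to row $3$, and rows $4$ and $5$ to row $6$,
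gives
\[
\pm\det n(T)=\begin{vmatrix}-3&-1\\3\varepsilon&-1\end{vmatrix}
=3+3\varepsilon,\qquad
\pm\det d(T)=\begin{vmatrix}-3&3\\3\varepsilon&0\end{vmatrix}
=-9\varepsilon .
\]
So $9$ divides the determinant of every link containing the square
tangle, and $3$ divides that of every link containing the granny tangle.
This agrees with the values $0/9$ and $-6/9$ in \cite[\S10]{Kr}.
\end{Ex}

\section{Other Proofs}
\label{sec:others}

Several earlier proofs pass through a second description of the
determinant. Krebes \cite{Kr} builds an additive tangle invariant from
the Kauffman bracket at an eighth root of unity. Ruberman \cite{Ru} uses
double branched covers and Poincar\'e duality. The skein argument of
\cite{KSW} and \cite[Theorem~5.1, Corollary~5.2]{PSW} smooths the
crossings outside $T$. That step takes only a few lines, but it proves a
statement about the bracket. To reach the classical determinant one must
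construct the Jones polynomial $V_L$, prove that $|V_L(-1)|=\det L$, and
pass from cyclotomic integers back to ordinary ones. The proof above
works throughout with the integer matrix that defines the determinant.

Among the elementary proofs, the Fox colouring argument of Silver and
Williams \cite{SW1} reaches only square-free divisors. The two closest
to ours give the whole theorem.

Darcy and Navarra-Madsen \cite[\S\S6--7]{DN} also write the matrix of
$L$ in blocks, with a column for each arc. They reduce the block of $T$
to echelon form over the integers and use Przytycki's alternating
relation among the four end arcs. Further row reductions compute the
closures and express the gcd as a product of two factors, which are then
extracted from $\det L$. With regions in place of arcs, none of these
steps is needed.

Silver and Williams \cite{SW2} recognize the determinants of the
closures as two minors of one Goeritz matrix. They convert these into
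sums over spanning forests of a Tait graph by the all-minors matrix-tree
theorem, prove a gluing identity for forests, and distinguish two cases
according to whether two regions coincide. In Alexander's matrix the
zero block does the work of the gluing identity, and there is one case.

The two-term shape of Theorem~\ref{thm:main} goes back to Conway's
formula for a sum of tangles \cite{Co}. The count behind our expansion,
that the inner regions use up all but one of the crossings, is familiar
from Kauffman's state model for Alexander's determinant \cite{FKT}. It
underlies the sites and gluing formulas of Zibrowius \cite{Zi}. Our
contribution is the observation that this count, applied to the matrix
itself, proves Krebes's theorem with no states and no analysis of signs.

\section{A Generalization}

The same expansion gives the extension of Chung and Lin \cite{CL} to
several tangles. Suppose that a diagram of $L$ meets disjoint squares in
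diagrams of $T_1,\dots,T_m$, and put
$g_i=\gcd(\det n(T_i),\det d(T_i))$. Then $g_1\cdots g_m$ divides
$\det L$.

To see this, make the diagrams connected as in Lemma~\ref{lem:diagram}.
Proposition~\ref{prop:closures} also holds with $v_N,v_E$ in place of
$v_S,v_W$, by marking the lower left endpoint instead. So $g_i$ divides
$\det(X_i\ y)$ whenever $y$ is an integer combination of the four outer
columns of $T_i$. Now mark an endpoint of $T_1$ and expand $\det L$ by
blocks of rows, with one block for each square and one for the remaining
crossings. In a non-zero term the $i$th block receives all the columns
of $X_i$ and one more, so it contributes a factor divisible by $g_i$.

\begin{thebibliography}{99}

\bibitem{Al} Alexander, J.~W.: Topological invariants of knots and
links. \emph{Trans. Amer. Math. Soc.}, 30:275--306, 1928.

\bibitem{CL} Chung, J.-W. and Lin, X.-S.: On $n$-punctured ball tangles.
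arXiv:math/0502176, 2005.

\bibitem{Co} Conway, J.~H.: An enumeration of knots and links, and some
of their algebraic properties. In \emph{Computational Problems in
Abstract Algebra}, pages 329--358. Pergamon, 1970.

\bibitem{DN} Darcy, I.~K. and Navarra-Madsen, J.: Coloring $n$-string
tangles. arXiv:math/0609587, 2006.

\bibitem{FKT} Kauffman, L.~H.: \emph{Formal Knot Theory}. Mathematical
Notes 30, Princeton University Press, 1983.

\bibitem{Ka} Kauffman, L.~H.: Remarks on Formal Knot Theory.
arXiv:math/0605622, 2006.

\bibitem{Kr} Krebes, D.~A.: An obstruction to embedding $4$-tangles in
links. \emph{J. Knot Theory Ramifications}, 8:321--352, 1999.

\bibitem{KSW} Krebes, D.~A., Silver, D.~S. and Williams, S.~G.:
Persistent invariants of tangles. \emph{J. Knot Theory Ramifications},
9:471--477, 2000.

\bibitem{PSW} Przytycki, J.~H., Silver, D.~S. and Williams, S.~G.:
$3$-manifolds, tangles and persistent invariants. \emph{Math. Proc.
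Cambridge Philos. Soc.}, 139:291--306, 2005.

\bibitem{Ru} Ruberman, D.: Embedding tangles in links. \emph{J. Knot
Theory Ramifications}, 9:523--530, 2000.

\bibitem{SW1} Silver, D.~S. and Williams, S.~G.: Virtual tangles and a
theorem of Krebes. \emph{J. Knot Theory Ramifications}, 8:941--945,
1999.

\bibitem{SW2} Silver, D.~S. and Williams, S.~G.: Tangles and links: a
view with trees. arXiv:1710.10747, 2017.

\bibitem{Zi} Zibrowius, C.~B.: Kauffman states and Heegaard diagrams for
tangles. \emph{Algebr. Geom. Topol.}, 19:2233--2282, 2019.

\end{thebibliography}
\end{document}
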